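\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\es}{\emptyset}
\newcommand{\g}{\gamma}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Unitarizability in Corank Three]
{A Short Proof of the Classification of\\ Unitarizable Representations in Corank Three}
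\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tadi\'c's classification of the irreducible unitarizable
representations of corank three of classical $p$-adic groups. The problem is transferred,
without types and in any residual characteristic, to a graded Hecke algebra of type $B_3$.
There it is decided by the signs of a few rational functions and one $2\times2$ trace.
\end{abstract}

\maketitle

\section{Introduction}

The unitary dual of a $p$-adic general linear group has been known since \cite{T1}.
For the other classical groups only parts of it are understood, such as the generic
\cite{LMT}, the unramified \cite{Ba,MT} and the good parity part \cite{AM}.
Tadi\'c's memoir \cite{T2} treats all representations of corank at most three, and its
answer depends only on the cuspidal reducibility point. The purpose of this paper is to give
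a simpler proof of its main theorem, for all the groups considered there.

The proof in \cite{T2} determines the composition series at every critical point,
eliminates the delicate factors one by one through Jacquet module computations in larger
groups, and then studies the regions between these points. One representation is shown to
be unitarizable in an appendix by M\oe glin, who places it in an Arthur packet. For split
symplectic and odd orthogonal groups, later work \cite{HJLLZ,LLW} reaches corank four by
combining these methods with \cite{AM} and with the combinatorics of Arthur packets.

We proceed in two steps. First we find the unitary modules of the graded Hecke algebra of
type $B_3$. Its Hermitian forms split according to the representations of the Weyl group,
and one lemma gives all the scalars that we need. We then show that an explicit
equivalence with a category of representations of the $p$-adic group preserves
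unitarizability in corank three. We need neither the composition series at the critical
points, nor the classification of the discrete series of classical groups, nor Arthur
packets. M\oe glin's representation is unitarizable because the fraction $2/(2\alpha+1)$
is positive. The results that we quote are general ones, and none of them decides the
unitarizability of a non-tempered representation.

The strategy is that of Barbasch and Moy \cite{BM1,BM2}, which rests on Vogan's signature
argument \cite{Vo}. It was extended in \cite{BC,Ci2} to Bernstein components that have
suitable types. To include residual characteristic two we avoid types, and use a
local form of the construction of Heiermann \cite{He} and Solleveld \cite{So3}. The
compatibility of that construction with Hermitian duals is studied in \cite{OS}. What we
have to add is positivity, that is, one sign for each tempered module. The hardest of these
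signs is found by inducing to a larger group and meeting the end of a complementary series,
a device related to those of \cite{Ha,T2,AM}. Testing unitarity on a few Weyl group types
goes back to \cite{BM3,Ba} (see \cite{Ci1} for unequal parameters), and Lemma
\ref{basic} adapts the spectrum generating operators of \cite{BOO}.

We now state the result, in the notation of \cite{T2}. Let $F$ be a $p$-adic field of
characteristic zero. We consider the isometry groups of a Witt tower of symplectic or
quadratic spaces over $F'=F$, or of hermitian spaces over a quadratic extension $F'$.
As in \cite{T2}, split even orthogonal groups are excluded, and odd orthogonal groups may
be replaced by special orthogonal ones. Put $\nu=|\det|_{F'}$, write $\times$ and $\rtimes$
for parabolic induction, and let $\pi^t$ be the Aubert dual of $\pi$. Fix an irreducible
cuspidal representation $\rho$ of $\GL(d,F')$ that is $F'/F$-selfcontragredient, and an
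irreducible cuspidal representation $\sigma$ of a classical group. Let
$\alpha\in\frac12\Z_{\ge0}$ be the point where $\nu^\alpha\rho\rtimes\sigma$ reduces.

Let $\delta(\rho,k)$ be the socle of
$\nu^{(k-1)/2}\rho\times\dots\times\nu^{-(k-1)/2}\rho$. For $\alpha>0$, let
$\delta([\alpha,\alpha+k];\sigma)$ be the socle of
$\nu^{\alpha+k}\rho\times\dots\times\nu^\alpha\rho\rtimes\sigma$, written
$\delta([\alpha];\sigma)$ if $k=0$. For $\alpha=0$, let $\delta([0,k]_\pm;\sigma)$ be the
two irreducible subrepresentations of $\nu^{k/2}\delta(\rho,k+1)\rtimes\sigma$. For
$\alpha=\frac12$, let $\delta([-\frac12,\frac12]_-;\sigma)$ be the irreducible subquotient
of $\delta(\rho,2)\rtimes\sigma$ that does not occur in
$\nu^{1/2}\rho\rtimes\delta([\frac12];\sigma)$.

\begin{theorem}[Tadi\'c]\label{main}
Let $0\le x_1\le x_2\le x_3$. An irreducible subquotient $\pi$ of
$\nu^{x_1}\rho\times\nu^{x_2}\rho\times\nu^{x_3}\rho\rtimes\sigma$ is unitarizable if and
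only if one of the following holds.
\begin{enumerate}
\item $\alpha\ge1$, and $(x_1,x_2,x_3)$ is in the closure of one of the domains
\begin{gather*}
x_2+x_3<1;\\
x_1+x_2<1,\quad x_3-x_2>1,\quad x_3<\alpha\qquad(\alpha>1);\\
x_1+x_2<1,\quad x_1+x_3>1,\quad x_3-x_1<1,\quad x_3<\alpha;\\
x_2-x_1>1,\quad x_3-x_2>1,\quad x_3<\alpha\qquad(\alpha>2).
\end{gather*}
\item $\alpha=\frac12$ and $x_3\le\frac12$.
\item $\alpha=0$, $x_1=0$ and $x_2+x_3\le1$.
\item $\pi$ or $\pi^t$ is $\delta([\alpha,\alpha+2];\sigma)$ (if $\alpha>0$) or
$\delta([0,2]_\pm;\sigma)$ (if $\alpha=0$).
\item $\pi$ is a subquotient of $\nu^x\rho\rtimes\delta$ or $\nu^x\rho\rtimes\delta^t$ with
$0\le x\le|\alpha-1|$, where $\delta$ is $\delta([\alpha,\alpha+1];\sigma)$ (if $\alpha>0$)
or $\delta([0,1]_\pm;\sigma)$ (if $\alpha=0$).
\item $\alpha>1$, and $\pi$ is the Langlands quotient of
$\nu^\alpha\rho\times\nu^{\alpha-1}\rho\rtimes\delta([\alpha];\sigma)$.
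\item $\alpha=\frac12$, and $\pi$ is a subquotient of one of
\[
\begin{array}{lll}
\nu^x\delta(\rho,2)\rtimes\delta([\frac12];\sigma),&
\nu^x\delta(\rho,2)^t\rtimes\delta([\frac12];\sigma)^t,&0\le x\le1,\\[3pt]
\nu^x\rho\rtimes\delta([-\frac12,\frac12]_-;\sigma),&
\nu^x\rho\rtimes\delta([-\frac12,\frac12]_-;\sigma)^t,&0\le x\le\frac32,\\[3pt]
\nu^x\delta(\rho,3)\rtimes\sigma,&\nu^x\delta(\rho,3)^t\rtimes\sigma,&0\le x\le\frac12.
\end{array}
\]
\end{enumerate}
The induced representations in (5) are irreducible for $0\le x<|\alpha-1|$, and those in (7)
are irreducible in the interior of the stated intervals.
\end{theorem}

Representations supported on several cuspidal lines are the subject of a separate
proposition of \cite{T2}, which we do not discuss.

The paper is arranged as follows. Section \ref{prelim} fixes notation and recalls facts
about graded Hecke algebras. In Section \ref{ops} we compute Hermitian forms, and in
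Section \ref{hecke} we classify the unitary modules. Section \ref{transfer} passes to
$p$-adic groups, and Section \ref{concl} completes the proof.

\section{Notation and Preliminary Results}\label{prelim}

\subsection{Graded Hecke algebras}
Let $W=W_n$ be the group of signed permutations of the coordinates $\xi_1,\dots,\xi_n$ of
$\R^n$. The positive roots $\beta$ are the long roots $\xi_i\pm\xi_j$ ($i<j$), with parameter
$k_\beta=1$, and the $\xi_i$, with parameter $k_\beta=\alpha$. Write $s_\beta$ for the
reflections, $s_i$ for the transposition $(i,i+1)$, and $t_i$ for the change of sign of
$\xi_i$. The algebra $H=H_n(\alpha)$ is $\C[W]\otimes\C[\xi_1,\dots,\xi_n]$ with the relations
\[
\varphi\, s-s\,s(\varphi)=k_\beta\,\frac{\varphi-s(\varphi)}{\beta}
\qquad(\beta\text{ simple},\ s=s_\beta,\ \varphi\in\C[\xi]).
\]
For a real linear form $\eta$ put
\[
\tilde\eta=\eta-\tfrac12\sum_{\beta>0}k_\beta\,\eta(\beta^\vee)\,s_\beta .
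\]
The map $\eta\mapsto\tilde\eta$ is $W$-equivariant. Invariant forms are taken with respect
to the conjugate-linear anti-involution given by $w^*=w^{-1}$ and
$\tilde\eta^*=-\tilde\eta$. A set of simple roots defines a Levi subalgebra
$H_L=\C[W_L]\otimes\C[\xi]$ with its own anti-involution. It is a tensor product of algebras
of $\GL$-type and one $H_m$. We write $\times$ and $\rtimes$ for $H\otimes_{H_L}-$.

\emph{All modules are finite dimensional and have real weights}, a weight being a joint
eigenvalue of the $\xi_i$. The central character of an irreducible module is the $W$-orbit
of its weights. We usually represent it by a point with $0\le x_1\le\dots\le x_n$.

The $W$-types are labelled by pairs of partitions. The trivial type is $(n;\es)$, the
reflection representation is $(n-1;1)$, and $\sgn=(\es;1^n)$. A module is \emph{spherical}
if it contains the trivial type. The maps
\[
w\mapsto\sgn(w)w,\ \ \xi_i\mapsto-\xi_i\qquad\text{and}\qquad
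t_n\mapsto-t_n,\ \ s_i\mapsto s_i,\ \ \xi_i\mapsto\xi_i
\]
preserve $*$. The first defines the dual $X^t$ of a module $X$, and commutes with induction.
The second is an isomorphism $\iota:H_n(\alpha)\to H_n(-\alpha)$, which interchanges the two
partitions. For $\alpha=0$ it is an automorphism.

Let $\one$ be the one-dimensional module of $H_0=\C$. Let $\delta_k(x)$ be the module of
type $\GL_k$ on which $S_k$ acts by the sign and whose weight is
$(x-\frac{k-1}2,\dots,x+\frac{k-1}2)$. Put $[x]=\delta_1(x)$ and
$M(\lambda)=[\lambda_1]\times\dots\times[\lambda_n]\rtimes\one$.

Each of the types $(\mu;\es)$ and $(\es;\mu)$ is a unitary module with all $\tilde\eta=0$,
in which $\xi_i$ acts by the Jucys--Murphy element $\pm\alpha+\sum_{j>i}(i,j)$. We denote
this module by its type and call it \emph{flat}. It is the only module structure on that
type, since $\tilde\eta$ anticommutes with $-1\in W$. Put $\St_n=(\es;1^n)$. Its weight is
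$(-\alpha-n+1,\dots,-\alpha)$.

\subsection{Known results}
A module is tempered if its weights satisfy $\lambda_1+\dots+\lambda_j\le0$ for all $j$. For
a factor of $\GL$-type, the full sum is required to vanish.

\begin{enumerate}
\item[(H1)] An invariant pairing of $H_L$-modules induces an invariant pairing of the induced
modules $\bigoplus_{w\in W/W_L}w\otimes Y$, in which different cosets are orthogonal. Since
$-1\in W$, every irreducible $H_n$-module has a nondegenerate invariant Hermitian form
\cite{BM2,BM3,So2}.

\item[(H2)] Every irreducible module is the unique irreducible quotient, occurring once, of
a standard module $S(\zeta)=H\otimes_{H_L}(T\otimes\zeta)$. Here $T$ is irreducible and
tempered, and $\zeta$ is $W_L$-invariant and positive on the simple roots outside $L$. The
other constituents of $S(\zeta)$ have parameters with $|\zeta'|<|\zeta|$ \cite{Ev,KR}.

\item[(H3)] An irreducible tempered module is unitary. Either it is a discrete series, or it
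is a summand of a module induced from a tempered module of a proper Levi subalgebra. Such
induced modules are tempered. In $\GL$-type the irreducible tempered modules are the products
of modules $\delta_k(0)$ \cite{So2,Ze}. The restrictions to $W_L$ of the irreducible tempered
$H_L$-modules form a basis of the rational representation ring $R(W_L)_\Q$
\cite[Theorem 6.5]{So1}.

\item[(H4)] The central character of a discrete series of $H_n$ has coordinates $\alpha+c$,
where $c$ runs over the contents of the boxes of a partition of $n$
(\cite[\S4]{HO}, \cite{So2}).

\item[(H5)] The constituents of $M(\lambda)$ are the irreducible modules with central
character $W\lambda$. If $\lambda$ is \emph{regular}, meaning that
$\beta(\lambda)\ne\pm k_\beta$ for all $\beta$, then $M(\lambda)$ is irreducible \cite{Ka,KR}.
\end{enumerate}

We note three consequences.

First, $M(\lambda)|_W=\C[W]$. So \emph{a one-dimensional $W$-type occurs in exactly one
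irreducible module with a given central character}.

Second, let $\lambda_T$ be a weight of $T$. The central character of $S(\zeta)$ has squared
length $|\lambda_T|^2+|\zeta|^2$, so the other constituents have
$|\lambda_{T'}|>|\lambda_T|$. There are finitely many tempered data. Hence $S(r\zeta)$ is
irreducible for small $r>0$, and therefore for all but finitely many $r$.

Third, \emph{a nonzero invariant Hermitian form on $S(\zeta)$, or on a quotient of it,
descends to the Langlands quotient}. Indeed, modulo the radical the module is its own
Hermitian dual. Its unique irreducible quotient, which occurs once, is then also a submodule.

\subsection{Jantzen layers}\label{jantzen}
Let $(X_r,b_r)$ be an analytic family of modules with invariant Hermitian forms,
nondegenerate for $r\ne r_0$ near $r_0$. The order of vanishing of $b_r$ defines a filtration
of $X_{r_0}$ whose layers $X^i$ carry nondegenerate invariant forms $b^i$, with
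$X^0=X_{r_0}/\operatorname{rad}b_{r_0}$. On each $W$-type, $b_r$ has the signature of
$\bigoplus b^i$ just to the right of $r_0$ and that of $\bigoplus(-1)^ib^i$ just to the left
\cite[\S3]{Vo}. The same holds for admissible representations and the types of a compact open
subgroup. In particular, the constituents at the end of a positive definite family are unitary.

\section{Hermitian Forms and Tempered Modules}\label{ops}

\subsection{Maximal Levi subalgebras}
Put
\[
\g_c(x)=\frac{c-x}{c+x},
\]
regarded as a rational function of $x$, so that $\g_0=-1$. It is positive for $|x|<|c|$ and
negative for $|x|>|c|$.

\begin{lemma}\label{basic}
The following modules are multiplicity free over the Weyl group, and the following maps are
homomorphisms wherever they are finite.
\begin{enumerate}
\item Let $\chi=(\es;\mu)$, where $\mu$ is a row or a column, possibly empty. The map
$[x]\rtimes\chi\to[-x]\rtimes\chi$ is $1$ on $(1;\mu)$. It is $\g_{\alpha-c}(x)$ on
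$(\es;\mu')$ if $\mu'$ is obtained from $\mu$ by adding a box of content $c$.
\item The map $\delta_k(x)\rtimes\one\to\delta_k(-x)\rtimes\one$ is
$\prod_{i=0}^{j-1}\g_{\alpha-(k-1)/2+i}(x)$ on $(1^{k-j};1^j)$, for $0\le j\le k$.
\item The map $\delta_k(x)\times[y]\to[y]\times\delta_k(x)$ is $-\g_{(k+1)/2}(x-y)$ on the
sign representation and $1$ on the other type. Its inverse is obtained by replacing $x-y$
by $y-x$.
\end{enumerate}
At $x=0$ in (1) and (2), two types whose scalars differ by a single factor $\g_c$ with
$c\ne0$ lie in the same irreducible summand.
\end{lemma}

\begin{proof}
In (3) we may assume $y=0$. The continuous parameter is then $x\omega$, with $\omega=e_1$ in
(1) and $\omega=e_1+\dots+e_k$ in (2) and (3). Let $D_\eta$ multiply $w\otimes1$ by
$\eta(w\omega)$. Put $Z=\sum_{\beta>0}z_\beta s_\beta$, where $z_\beta=k_\beta/2$, except that
$z_\beta=\frac14$ for the long roots in (2). Then $z_\beta\beta(\omega)=k_\beta/2$ for all
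positive roots outside $L$. Evaluating on $1\otimes1$ and using equivariance, we get
\[
\tilde\eta=xD_\eta+[D_\eta,Z].
\]
The element $Z$ is central in $\C[W]$. So the block of $\tilde\eta$ from a type $U$ to a type
$U'$ is $x+Z_U-Z_{U'}$ times the block of $D_\eta$. On $(\mu;\mu')$, the sum of the reflections
in long roots is twice the total content of $\mu$ and $\mu'$, and $\sum t_i=|\mu|-|\mu'|$.
In $S_{k+1}$, the sum of the transpositions is the total content.

In (1), $D_\eta$ anticommutes with $-1\in W$, so it only joins $(1;\mu)$ to the other types.
Each of these is reached, because $\sum D_{\xi_i}^2=1$. In (2), the $j$-th type consists of
the multilinear forms of degree $j$ on $\{\pm1\}^k$. The $D_{\xi_i}$ multiply by the
coordinates, and so join $j$ exactly to $j\pm1$. In both cases, a diagonal map intertwines
$x$ with $-x$ when its ratio along each joined pair $U,U'$ is $\g_{Z_U-Z_{U'}}(x)$. This gives
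(1), (2) and the last assertion. In (3), identify the two $S_{k+1}$-modules so that the
$D_\eta$ agree. On the target $\tilde\eta=xD_\eta-[D_\eta,Z]$, which gives the stated ratio.
\end{proof}

The case $\chi=(\mu;\es)$ of (1) follows by applying $\iota$. We call the maps in (1) and (2)
\emph{flips} and those in (3) \emph{swaps}, also after they are induced to higher rank.

\subsection{The forms in corank three}
A composite of flips and swaps that negates the continuous parameter defines an invariant
form, by (H1). In each of the families below this form is Hermitian, since the module is
generically irreducible and the map is real on a type of multiplicity one. We record the form
by the action of the map on the multiplicity spaces of the $W$-types.

\smallskip
\emph{The module $M(\lambda)$, $\lambda$ dominant.} A flip or swap is right multiplication on
$\C[W]$ by $(k_\beta+zs_\beta)/(k_\beta+z)$, where $z$ is the value of the simple root $\beta$
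on the current weight. The composite along a reduced word for $-1$ is $1$ on the trivial type,
and it is nondegenerate for regular $\lambda$. On $(111;\es)$ it is
\begin{equation}\label{A}
\prod_{i<j}\g_1(\lambda_i-\lambda_j)\,\g_1(\lambda_i+\lambda_j).
\end{equation}

\emph{The module $\delta_2(x)\times[y]\rtimes\one$, $x,y\ge0$} (with the factors interchanged
if $y>x$). We flip, swap, flip and swap. The four types below contain a single line on which
a given transposition is $-1$, so the scalars of the four steps multiply. The swaps contribute
only on $(111;\es)$, and the flip of $[y]$ only on $(1;2)$. For the flip of $\delta_2(x)$, the
line lies in the $W_2$-type $(11;\es)$ in the first two columns and $(1;1)$ in the last two.
We obtain
\begin{equation}\label{B}
\begin{array}{c|c|c|c}
(21;\es)&(111;\es)&(2;1)&(1;2)\\ \hline
1&\g_{3/2}(x+y)\,\g_{3/2}(|x-y|)&\g_{\alpha-1/2}(x)&\g_{\alpha-1/2}(x)\,\g_\alpha(y).
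\end{array}
\end{equation}
The four steps have no poles, except for a simple one at $x=\frac12$ when $\alpha=0$.

\smallskip
\emph{The module $[x]\times[y]\rtimes\St_1$, $x\ge y\ge0$.} The multiplicity space of a type
is the subspace on which $t_3=-1$. It is a representation of $\langle s_1,t_2\rangle=W_2$. By
Lemma \ref{basic}(1), the flip of $[y]$ acts on it by $(a+yt_2)/(a+y)$, where
\begin{equation}\label{shift}
\begin{array}{ll}
a=\alpha-1&\text{for }(2;1),\ (11;1),\ (1;2),\ (\es;3),\\
a=\alpha+1&\text{for }(2;1),\ (11;1),\ (1;11),\ (\es;111).
\end{array}
\end{equation}
The corresponding $W_2$-types are $(2;\es)$, $(11;\es)$, $(1;1)$, and lastly $(\es;2)$ in the
first row and $(\es;11)$ in the second. Thus the form is that of the principal series of
$H_2(a)$:
\[
\frac{a+yt_2}{a+y}\cdot\frac{1+(x+y)s_1}{1+x+y}\cdot\frac{a+xt_2}{a+x}\cdot
\frac{1+(x-y)s_1}{1+x-y}.
\]
Take $a=\alpha-1$, and put $D=\g_1(x+y)\g_1(x-y)$ and $p=x^2-y^2$. We obtain
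\begin{equation}\label{C}
\begin{array}{c|c|c|c}
(2;1)&(11;1)&(\es;3)&(1;2)\\ \hline
1&D&\g_a(x)\g_a(y)&\text{a $2\times2$ matrix $B$.}
\end{array}
\end{equation}
On $(1;1)$ the elements $s_1$ and $t_2$ anticommute, so
\begin{equation}\label{trace}
\det B=\g_a(x)\g_a(y)D,\qquad
\operatorname{tr}B=\frac{2\,\bigl(a^2(1+p)+xy(1-p)\bigr)}{(a+x)(a+y)(1+x+y)(1+x-y)}.
\end{equation}
The only poles of the steps come from the factors $a+x$ and $a+y$, when $\alpha<1$.

\smallskip
\emph{The module $\delta_2(x)\rtimes\St_1$.} It is multiplicity free. With $\g_c=\g_c(x)$, its
form is
\begin{equation}\label{E}
\begin{array}{c|c|c|c|c}
(11;1)&(1;2)&(1;11)&(\es;21)&(\es;111)\\ \hline
1&\g_{\alpha-3/2}&\g_{\alpha+1/2}&\g_{\alpha-3/2}\,\g_{\alpha+1/2}&
\g_{\alpha+1/2}\,\g_{\alpha+3/2}.
\end{array}
\end{equation}
To see this, view it as a quotient of $[x-\frac12]\times[x+\frac12]\rtimes\St_1$, and apply a
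flip, a swap and a flip. The composite descends to the quotients. Indeed, the kernel does not
contain $\sgn$, whereas $\delta_2(-x)\rtimes\St_1$ contains $\sgn$ and is generically
irreducible. By \eqref{shift}, all entries except the fourth are now given by
Lemma \ref{basic}(2) for $H_2(\alpha\mp1)$. For the same reason, and for every $k$,
\begin{equation}\label{sfs}
\begin{gathered}
\text{swap, flip and swap on }\delta_k(x)\times[-\alpha]\rtimes\one\text{ descend to}\\
\text{a homomorphism }\delta_k(x)\rtimes\St_1\to\delta_k(-x)\rtimes\St_1 .
\end{gathered}
\end{equation}
For $k=2$ the swaps are $1$ on $(1;2)$ and on $(\es;21)$, and the ratio of the flips is
$\g_{\alpha+1/2}$. This gives the fourth entry. The statement that \eqref{E} intertwines is a
rational identity in $\alpha$ and $x$, so it holds for negative $\alpha$ as well.

\subsection{Tempered modules}
By (H3), $H_1$ has two irreducible tempered modules and $H_2$ has five. For $H_1$ they are
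$\St_1$ and $[0]\rtimes\one$, the latter being replaced by $\iota\St_1$ if $\alpha=0$.
By Lemma \ref{basic},
\[
[0]\rtimes\St_1=(\es;2)\oplus E\quad(\alpha=1),\qquad
\delta_2(0)\rtimes\one=(11;\es)\oplus E\quad(\alpha=\tfrac12),
\]
where $E$ is irreducible with types $(1;1)$ and $(\es;11)$. For the other values of $\alpha$
these two induced modules are irreducible. The weights of $(\es;2)$ and $(11;\es)$ are
$(1-\alpha,-\alpha)$ and $(\alpha-1,\alpha)$. Hence the five tempered $H_2$-modules are
\begin{equation}\label{temp2}
\begin{array}{l|lllll}
\alpha>1&M(0,0)&\delta_2(0)\rtimes\one&[0]\rtimes\St_1&\St_2&(\es;2)\\
\alpha=1&M(0,0)&\delta_2(0)\rtimes\one&E&\St_2&(\es;2)\\
\alpha=\frac12&M(0,0)&E&[0]\rtimes\St_1&\St_2&(11;\es)\\
\alpha=0&[0]\rtimes\iota\St_1&\delta_2(0)\rtimes\one&[0]\rtimes\St_1&\St_2&(11;\es).
\end{array}
\end{equation}
By (H3) and (H4), the central character of an irreducible tempered $H_3$-module is among
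\begin{equation}\label{temp3}
\begin{gathered}
(0,0,0),\quad(0,0,\alpha),\quad(0,\tfrac12,\tfrac12),\quad(\tfrac12,\tfrac12,\alpha),\quad
(0,\alpha-1,\alpha)\ \ (\text{if }\alpha>1),\\
(0,1,1),\quad(0,\alpha,\alpha+1),\quad(\alpha,\alpha+1,\alpha+2),\quad
(\alpha-1,\alpha,\alpha+1),\quad(\alpha-2,\alpha-1,\alpha).
\end{gathered}
\end{equation}

\section{Unitarizability for the Hecke Algebra in Corank Three}\label{hecke}

For $\alpha>0$, let $\cR$ be the set of points $0\le x_1\le x_2\le x_3\le\alpha$ that satisfy
one of
\[
\begin{array}{ll}
\text{(a) }x_2+x_3\le1,&\text{(b) }x_1+x_2\le1\le x_3-x_2,\\[2pt]
\text{(c) }x_1+x_2\le1,\ \ x_3-x_1\le1\le x_1+x_3,\quad&
\text{(d) }x_2-x_1\ge1,\ \ x_3-x_2\ge1.
\end{array}
\]
For $\alpha=0$, let $\cR$ be given by $0=x_1\le x_2\le x_3$ and $x_2+x_3\le1$. In each case
$\cR$ is the set described in (1)--(3) of Theorem \ref{main}. (For $\alpha=1$, condition (b)
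leaves only $(0,0,1)$, which satisfies (a). For $\alpha=2$, condition (d) leaves only
$(0,1,2)$, which satisfies (b).)

Let $\cL$ consist of the irreducible $H_3$-modules with central character in $\cR$, together
with the following:
\begin{enumerate}
\item[(i)] $\St_3$;
\item[(ii)] the constituents of $[x]\rtimes\St_2$ for $0\le x\le|\alpha-1|$;
\item[(iii)] if $\alpha=\frac12$, the constituents of $\delta_2(x)\rtimes\St_1$ for
$0\le x\le1$, of $[x]\rtimes(11;\es)$ for $0\le x\le\frac32$, and of $\delta_3(x)\rtimes\one$
for $0\le x\le\frac12$;
\item[(iv)] the duals of the modules in (i)--(iii) and, if $\alpha=0$, the images under $\iota$
of all these;
\item[(v)] if $\alpha>1$, the Langlands quotient $X_0$ of
$[\alpha]\times[\alpha-1]\rtimes\St_1$.
\end{enumerate}

\begin{theorem}\label{Hthm}
An irreducible $H_3$-module is unitary if and only if it belongs to $\cL$.
\end{theorem}

\subsection{Complementary series}\label{cs}
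We show that the members of $\cL$ other than $X_0$ are unitary. The module $\St_3$ is flat. In
(ii) and (iii) the modules at $x=0$ are unitarily induced. By Lemma \ref{basic} and \eqref{E},
the form is positive up to the right end of the interval, so \S\ref{jantzen} applies. This also
settles (iv).

Let $\alpha>0$. With strict inequalities and $x_3<\alpha$, each of (a)--(d) is a convex set of
regular points. By (H5) and \S\ref{jantzen}, it suffices to find in each nonempty one a point
at which the principal series is induced from a unitary module. Note that $[z]\rtimes\one$ is
unitary for $|z|<\alpha$, and so is $[\frac14]\times[-\frac14]$. We take
\[
(0,0,0),\qquad(0,0,z),\qquad(\tfrac14,\tfrac14,\tfrac78),\qquad(0,y,z)
\]
respectively, with $1<z<\alpha$ in the second point, and $1<y<z-1$, $z<\alpha$ in the last.
There $M(z,y)$ is unitary by deformation from $M(z,0)$.

Let $\alpha=0$. For $0<x_2\le x_3$ and $x_2+x_3<1$, the module $M(x_3,x_2)$ is unitary by
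deformation from $M(\frac14,\frac14)\cong[\frac14]\times[-\frac14]\rtimes\one$. We pass to the
limit and induce with $[0]$.

\subsection{Two lemmas}

\begin{lemma}\label{slant}
Let $0\le x\le\alpha-\frac12$ and $0\le y\le\alpha$. If $x+y\le\frac32$ or $|x-y|\ge\frac32$,
then the central character of $\delta_2(x)\times[y]\rtimes\one$ is in $\cR$.
\end{lemma}

\begin{proof}
Put $u=|x-\frac12|$. If $x\le\frac12$, the coordinates are $u,1-u,y$. We are in (a), (c) or (b)
according as $y\le u$, $u\le y\le1+u$ or $y\ge2-u$. If $x\ge\frac12$, the coordinates are
$u,u+1,y$. When $u+y\le1$ we are in (b) for $y\le u$ and in (c) for $y\ge u$. When $y\le u-1$ or
$y\ge u+2$ we are in (d).
\end{proof}

For a one-dimensional $H_2$-module $\chi$, Lemma \ref{basic}(1) gives the scalars
$1,\g_{c_1}(x),\g_{c_2}(x)$ on $[x]\rtimes\chi$. Here $(c_1,c_2)$ is $(\alpha-1,\alpha+2)$ for
$\St_2$, it is $(\alpha-2,\alpha+1)$ for $(\es;2)$, and it changes sign under duality. Put
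$m(\chi)=\min(|c_1|,|c_2|)$.

\begin{lemma}\label{line}
The constituents of $[x]\rtimes\chi$ are in $\cL$ for $|x|\le m(\chi)$. For any $x>0$, if
$[x]\rtimes\chi$ is a quotient of the standard module of a unitary module $X$, then $X\in\cL$.
\end{lemma}

\begin{proof}
By (H1), the constituents do not change when $x$ is replaced by $-x$. By duality we may take
$\chi=\St_2$, which is (ii), or $\chi=(\es;2)$. In the latter case the first assertion follows
from (iv) if $\alpha\le\frac12$. If $\alpha\ge1$ then $m(\chi)=|\alpha-2|$, and it follows from
Lemma \ref{slant} applied to $\delta_2(\alpha-\frac12)\times[|x|]\rtimes\one$.

Next, all flat $H_3$-modules are in $\cL$. Indeed, $(\es;21)$ is a quotient of
$[1-\alpha]\rtimes\St_2$ and $(\es;3)$ is a quotient of $[2-\alpha]\rtimes(\es;2)$. The first
assertion covers both, except for $(\es;3)$ at $\alpha=0$, which is $\iota\St_3^t$. The others
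are $\St_3$ and the duals of these three.

Now let $x>m(\chi)$. If neither $\g_{c_i}$ has a pole at $x$, one of them is negative, and $X$
is not unitary. If one has a pole, the renormalized form lives on that type alone. So $X$ is flat.
\end{proof}

\subsection{Non-spherical modules}

\begin{proposition}\label{nonsph}
If an irreducible unitary $H_3$-module $X$ is neither tempered nor spherical, then $X\in\cL$.
\end{proposition}

\begin{proof}
The standard module of $X$ is not of the form $M(\lambda)$, since then $X$ would be spherical.
This is all that we use. For $\alpha=0$ we may therefore apply $\iota$ and assume that
$\iota\St_1$ does not occur in the inducing data. If the standard module is $[x]\rtimes\chi$
with $\chi$ one-dimensional, Lemma \ref{line} applies. By \eqref{temp2}, four cases remain.

\smallskip
\emph{Case 1: $\delta_3(x)\rtimes\one$, $x>0$.} The scalars are $1$, $\g_{\alpha-1}$,
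$\g_{\alpha-1}\g_\alpha$ and $\g_{\alpha-1}\g_\alpha\g_{\alpha+1}$. For $\alpha=0$, the second
and third are opposite, and they remain nonzero when the pole at $x=1$ is cleared. So
$\alpha>0$, and the first two scalars force $x\le|\alpha-1|$. For $\alpha=\frac12$ this is
(iii). For $\alpha\ge1$, apply Lemma \ref{slant} to
$\delta_2(x+\frac12)\times[|x-1|]\rtimes\one$.

\smallskip
\emph{Case 2: $\delta_2(x)\rtimes\St_1$, $x>0$.} We use \eqref{E}. For $\alpha=0$, the second and
fourth entries force $x\le\frac12$, also at their common pole. The central character
$(0,\frac12-x,\frac12+x)$ is then in $\cR$. For $\alpha>0$, the first two entries force
$x\le|\alpha-\frac32|$. For $\alpha=\frac12$ this is (iii). For $\alpha\ge1$, apply Lemma
\ref{slant} with $y=\alpha$.

\smallskip
\emph{Case 3: $\delta_2(x)\times[y]\rtimes\one$, $x,y\ge0$.} Here $y>0$ if $\alpha=0$. If
$\alpha=\frac12$ and $x=0$, the standard module is the summand $[y]\rtimes E$. We use \eqref{B}.

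For $\alpha=0$, the last two entries are opposite, and they remain nonzero when the pole is
cleared. So $X$ is not unitary.

For $\alpha=\frac12$, the first and third entries are $1$ and $-1$, so $x=0$. The types $(2;1)$
and $(1;2)$ both lie in $[y]\rtimes E$, and they force $y\le\frac12$. The central character
$(y,\frac12,\frac12)$ is in $\cR$.

For $\alpha\ge1$, the third entry gives $x\le\alpha-\frac12$. The second gives $x+y\le\frac32$ or
$|x-y|\ge\frac32$. If $y\le\alpha$, Lemma \ref{slant} applies. If $y>\alpha$, the last entry
forces $x=\alpha-\frac12$. Then the standard module maps onto $[y]\rtimes(11;\es)$, and Lemma
\ref{line} applies.

\smallskip
\emph{Case 4: $[x]\times[y]\rtimes\St_1$, $x\ge y\ge0$, $x>0$.} If $\alpha=1$ and $y=0$, the
standard module is the summand $[x]\rtimes E$, which contains $(2;1)$, $(11;1)$ and one copy of
$(1;2)$. We use \eqref{C} and \eqref{trace}. Note that $D\ge0$ means $x+y\le1$ or $x-y\ge1$.
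If $b>0$, $y\ge b$ and $x\ge y+1$, then $xy\ge b(b+1)$ and $p\ge2b+1$. Hence
\begin{equation}\label{ineq}
b^2(1+p)+xy(1-p)\le b(2b+1-p)\le0,
\end{equation}
and the left side vanishes only at $(x,y)=(b+1,b)$.

Let $\alpha>1$, so that $a=\alpha-1\ge\frac12$. We have $D\ge0$. If $x\le a$, the central
character $(y,x,\alpha)$ satisfies (b) or (d). If $x>a$, the type $(\es;3)$ gives $y\ge a$.
Then $x+y>1$, so $x-y\ge1$. Since $\operatorname{tr}B\ge0$, \eqref{ineq} gives
$(x,y)=(\alpha,\alpha-1)$. Thus $X=X_0$.

Let $\alpha=1$. Again $D\ge0$. If $x+y\le1$, then $(y,x,1)$ satisfies (c). Otherwise $x-y\ge1$
and $p>1$, so that
\[
\operatorname{tr}B=\frac{2(1-p)}{(1+x+y)(1+x-y)}<0 .
\]
For $y>0$ this contradicts unitarity. For $y=0$ we also have $\det B=D>0$. So $B$ is negative
definite, which again contradicts unitarity.

Let $\alpha<1$, and put $b=1-\alpha=-a$. Multiply the form by $\g_b(x)\g_b(y)$. It becomes finite,
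and equal to $1$ on $(\es;3)$. If $y=b$, the standard module maps onto $[x]\rtimes(\es;2)$, and
Lemma \ref{line} applies. If $y<x=b$, then $X$ is the constituent of $[y]\rtimes(\es;2)$ that
contains $(\es;3)$, and $y\le m((\es;2))$. So Lemma \ref{line} applies again. In the remaining
cases, the types $(2;1)$ and $(11;1)$ give $\g_b(x)\g_b(y)>0$ and $D\ge0$. The trace on $(1;2)$ is
now \eqref{trace} with $b$ in place of $a$. If $y>b$, then $x+y>1$, so $x-y\ge1$, and this trace
is negative by \eqref{ineq}. Hence $x<b$. For $\alpha=\frac12$ the central character is then in
$\cR$. For $\alpha=0$ we have $x-y<1$, hence $x+y\le1$, and the same is true.
\end{proof}

\subsection{The module $X_0$}

\begin{proposition}\label{X0}
For $\alpha>1$, the module $X_0$ is unitary and $X_0^t\cong X_0$.
\end{proposition}

\begin{proof}
Apply $\iota$ to \eqref{E} with $-\alpha$ in place of $\alpha$. This gives a form on
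$\delta_2(x)\rtimes(1;\es)$. At $x=\frac12-\alpha$ it is finite, and its last three entries
vanish. The first two are
\[
1\ \text{ on }(1;11),\qquad
\g_{-\alpha-3/2}(\tfrac12-\alpha)=\frac2{2\alpha+1}\ \text{ on }(2;1).
\]
So the quotient by the radical is unitary. Let $Y$ be an irreducible summand of it. Neither $Y$
nor $Y^t$ is spherical. Their central character $(\alpha-1,\alpha,\alpha)$ is not in
\eqref{temp3}, so they belong to $\cL$ by Proposition \ref{nonsph}. This character is not in
$\cR$ and has no coordinate $\alpha+1$. Hence $Y\cong X_0\cong Y^t$.
\end{proof}

\subsection{Proof of Theorem \ref{Hthm}}
All members of $\cL$ are now known to be unitary, and $\cL$ is stable under duality. Let $X$ be
irreducible and unitary. By Proposition \ref{nonsph}, we may assume that each of $X$ and $X^t$
is tempered or spherical. If both are tempered, the central character is $0\in\cR$.

Suppose that $X$ is tempered and $X^t$ is spherical, or conversely. By duality we take the first
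alternative. Then $X$ contains $\sgn$, so it is determined by its central character. It suffices
to find, for each point of \eqref{temp3}, a member of $\cL$ that contains $\sgn$. The points of
the first row are in $\cR$. The point $(0,1,1)$ is in $\cR$ for $\alpha\ge1$, and it occurs in
(iii) for $\alpha=\frac12$ and in (ii) for $\alpha=0$. The next three points occur in (ii), (i)
and (ii). The induced modules concerned all contain $\sgn$. The last point is in $\cR$ for
$\alpha\ge1$, and it is conjugate to one of the previous two for $\alpha<1$.

Suppose finally that $X$ contains both the trivial type and $\sgn$. If a central character is not
regular, it has a representative $\lambda$ with $\beta(\lambda)=k_\beta$ for a simple root
$\beta$. Then $M(\lambda)$ is an extension of modules induced from the trivial and the sign
character of $\langle s_\beta\rangle$, so these two $W$-types lie in different constituents.
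Hence the central character $x$ of $X$ is regular, and $X$ is a full principal series. Unitarity
is constant on the components of the regular set, and $\cR$ is closed. So we may perturb $x$, and
assume that $x_1>0$ and that the half-line $\{(x_1,x_2,z):z\ge x_3\}$ avoids \eqref{temp3} and the
central characters in (i)--(v). This is possible because they lie on finitely many lines.

The weights of unitary modules are bounded, since $\xi_1$ is the sum of the skew-adjoint element
$\tilde\xi_1$ and a fixed element of $\C[W]$. So the half-line has a first point $(x_1,x_2,z)$
that is not regular. All constituents there are unitary, and one of them is not spherical. By
Proposition \ref{nonsph}, $(x_1,x_2,z)\in\cR$. It follows that $\alpha>0$, that $x_3<\alpha$, and
that $x_1+x_2<1$ or $x_2-x_1>1$.

By \eqref{A}, an even number of the six quantities $x_j\pm x_i$ ($i<j$) exceed $1$. If
$x_2-x_1>1$, five of them do, hence all six, and we are in (d). If $x_1+x_2<1$, then none, two or
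all four of
\[
x_3-x_2\le x_3-x_1\le x_3+x_1\le x_3+x_2
\]
exceed $1$. We are in (a), (c) or (b) respectively.\qed

\section{Transfer to Classical Groups}\label{transfer}

Let $G$ be the classical group with a parabolic subgroup $P$ whose Levi factor $M$ carries
$\tau=\rho^{\otimes n}\otimes\sigma$. We allow any $n$ until Theorem \ref{Tthm}. The Weyl group of
$M$ is $W$. For $x\in\R^n$, let $\tau_x$ be the corresponding twist of $\tau$, and put
\[
I(x)=\Ind_P^G\tau_x=\nu^{x_1}\rho\times\dots\times\nu^{x_n}\rho\rtimes\sigma .
\]
Restriction to a special maximal compact subgroup realizes all $I(x)$ on one space $V$. Its inner
product $(\ ,\ )$ pairs $I(x)$ with $I(-x)$. The constructions of \S\S\ref{functor}--\ref{forms}
apply equally to a standard Levi subgroup $L\supset M$, with $H_L$ in place of $H$. We use the
geometric lemma, second adjointness and the structure of cuspidal blocks as in \cite{Re}. For
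orthogonal groups, facts about connected groups are applied to the special orthogonal subgroup.

\subsection{The functor}\label{functor}
Let $\beta$ be a simple root, and put $s=s_\beta$, $k=k_\beta$, $z=\beta(x)$. The standard
intertwining integral $J_s(z):I(x)\to I(sx)$ has the following properties
(\cite{Si,Wa}; see \cite[\S1]{He}). With a suitable unitary identification of $s\tau$ with $\tau$,
it is self-adjoint on $V$ for real $z$. It is regular on the real line, except for a simple pole
at $z=0$ when $k>0$. Finally,
\[
J_s(-z)J_s(z)=u_s(z)\,\frac{z^2-k^2}{z^2},
\]
where $u_s$ is even, positive and real analytic. Put
\[
R_s(z)=\pm\frac{z}{(z+k)\sqrt{u_s(z)}}\,J_s(z),\qquad\text{so that}\qquad R_s(-z)R_s(z)=1.
\]
For $k>0$, the corank one induced representation is irreducible at $z=0$, and we choose the sign so
that $R_s(0)=1$. The $R_s$ satisfy the braid relations. Indeed, the two sides agree up to a constant
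by the product formula for intertwining integrals, and they agree at $x=0$.

Let $\cO$ be the ring of complex-valued real analytic functions on $\R^n$. Let
$\cH=\C[W]\otimes\cO$, with the same relations as $H$. The anti-involution $*$, our modules and
their invariant pairings all extend to $\cH$. Over the field of fractions of $\cO$, the algebra
$\cH$ becomes the crossed product of that field with $W$. The simple reflections of this crossed
product are $\theta_s=(k-s\beta)(k-\beta)^{-1}$ \cite{Lu}.

Let $\cP=\cO\otimes V$, where $G$ acts on the value $f(x)$ through $I(x)$. The formula
$(f\theta_s)(x)=R_s(-z)f(sx)$ defines a right action of the crossed product on meromorphic
functions, which commutes with $G$. It gives
\begin{equation}\label{action}
(fs)(x)=\frac{kf(x)+(z-k)R_s(-z)f(sx)}{z}.
\end{equation}
The numerator is analytic and vanishes on $z=0$. So $\cP$ is a right $\cH$-module. Define
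\[
\cF(X)=\cP\otimes_{\cH}X .
\]
Since $\cP$ is induced from the analogous bimodule for $L$, the functor $\cF$ commutes with
induction. In particular $\cF(M(x))=I(x)$.

\begin{proposition}\label{equiv}
$\cF$ is an equivalence onto the category of representations of finite length whose constituents
occur in the $I(x)$. The multiplicity of a weight $\lambda$ in $X$ equals that of $\tau_\lambda$
in the Jacquet module of $\cF(X)$ along the opposite parabolic $\bar P$.
\end{proposition}

\begin{proof}
The right adjoint of $\cF$ sends $\pi$ to the module $\cG(\pi)$ of $G$-maps $\cP\to\pi$ that kill
$\cP\mathfrak a$ for some ideal $\mathfrak a\subset\cO$ of finite codimension. By second adjointness,
\[
\cG(\pi)=\varinjlim_{\mathfrak a}\Hom_M\bigl(\tau\otimes\cO/\mathfrak a,\ r_{\bar P}\pi\bigr),
\]
where $M$ acts on $\cO/\mathfrak a$ by the universal twist. As $\tau$ is cuspidal, $\cG$ is exact,
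and the weights of $\cG(\pi)$ count the $\tau_\lambda$ in $r_{\bar P}\pi$. Thus $\cG$ kills no nonzero
object of the category, and $\dim\cG(I(x))=|W|$ by the geometric lemma.

The unit $M(x)\to\cG(I(x))$ sends $w\otimes1$ to the map $f\mapsto(fw)(x)$. We claim that these
maps are linearly independent. By \eqref{action}, $fw$ is a combination of the standard integrals
$J_vf$ for $v\le w$, in which the coefficient of $J_wf$ is a unit of $\cO$. The value of $J_vf$ at
the identity is an integral of $f$ over a subset of $PvP$. Given a nontrivial linear combination,
choose $w$ in it with $\dim PwP$ maximal. The cell $PwP$ does not meet the closure of any other cell
that occurs. So there is $f\in V$ which vanishes on these closures and whose integral over $PwP$ is
nonzero. The combination does not kill this $f$, which proves the claim.

Hence the unit is bijective for $M(x)$. By d\'evissage it is bijective for every
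$\cH\otimes_\cO\cO/\mathfrak a$. Every module has a presentation by sums of these, so the unit is
always bijective. The counit then becomes bijective after applying $\cG$, and so it is bijective.
\end{proof}

In particular, $\cF(\delta_k(x))=\nu^x\delta(\rho,k)$, and for $\alpha>0$ we have
$\cF(\St_{k+1})=\delta([\alpha,\alpha+k];\sigma)$. Indeed, each is an irreducible quotient of the
representation induced from its only weight.

\subsection{Hermitian forms}\label{forms}

\begin{proposition}\label{herm}
An invariant pairing $b$ of modules $X,X'$ gives, naturally, an invariant pairing $\cF(b)$ of
$\cF(X),\cF(X')$ with the following properties.
\begin{enumerate}
\item If $b$ is Hermitian or nondegenerate, then so is $\cF(b)$.
\item The construction commutes with induction and with tensor products over the factors of a
Levi subgroup. For $L=M$ it gives the standard pairing of $\tau_x$ with $\tau_{-x}$.
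\item For an analytic family of forms on $H\otimes_{H_L}(Y\otimes r\zeta)$, it commutes with the
passage to Jantzen layers.
\end{enumerate}
\end{proposition}

\begin{proof}
For $f,g\in\cP$ put $[f,g](x)=(f(x),g(-x))$. This is a $G$-invariant pairing with values in $\cO$.
Use the same formula on $\cH$, where the value of $a\in\cH$ at $x$ is $a\otimes1\in M(x)$. Write
$\varphi^\dagger(x)=\overline{\varphi(-x)}$. On both $\cP$ and $\cH$,
\[
[f\varphi,g]=[f,g]\varphi,\qquad[g,f]=[f,g]^\dagger,\qquad[f\theta_s,g\theta_s]=s[f,g].
\]
The last identity holds because $R_s(z)$ is self-adjoint with inverse $R_s(-z)$, and the same is
true of $(k+zs)/(k+z)$. On $\cH$, the elements of $W$ are orthonormal, and $[ca,a']=[a,c^*a']$
by (H1). Define
\[
h(g,f)=\sum_{w\in W}w\,[f,gw]\in\cH .
\]
This is the unique element such that $[h(g,f),a]=[f,ga]$ for all $a\in\cH$. We claim that
\[
h(ga,f)=a^*h(g,f),\qquad h(g,fa)=h(g,f)a,\qquad h(g,f)^*=h(f,g).
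\]
The first identity follows from uniqueness, and so does the second for $a\in\cO$. For $\theta_s$,
the second follows from
\[
[f\theta_s,ga]=s[f,ga\theta_s]=s[h(g,f),a\theta_s]=[h(g,f)\theta_s,a].
\]
The third follows from $[h(g,f)^*,a]=[h(g,fa),1]^\dagger=[fa,g]^\dagger=[g,fa]$. We may therefore
define
\[
\cF(b)(f\otimes v,\ g\otimes v')=b\bigl(h(g,f)v,\ v'\bigr).
\]
It is $G$-invariant, and it is Hermitian if $b$ is.

An induced module is sent to the span of the vectors $f\otimes(1\otimes v)$. On these, only the terms
of $h(g,f)$ with $w\in W_L$ contribute. Their sum is the integral, over the maximal compact subgroup,
of the corresponding expression for $L$. This proves (2) for induction, and the rest of (2) is clear
from the definition.

Write ${}^+$ for the Hermitian dual. We have obtained a natural map $\cF(X^+)\to\cF(X)^+$ between
exact functors. By (2) it is bijective for $X=M(x)$. It is then injective, and hence bijective, for
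the irreducible quotients of $M(x)$. By d\'evissage it is always bijective, which proves (1).

In (3), $\cF$ gives a family of induced representations on a fixed space, and the formula for
$\cF(b_r)$ is analytic in $r$. The Jantzen filtration is defined by the kernels of the map to the
Hermitian dual over the rings $\C[r]/(r-r_0)^N$, and the exact functor $\cF$ preserves these kernels.
The forms on the layers are leading coefficients, so they correspond by the same formula.
\end{proof}

\subsection{Signatures}
Fix a compact open subgroup $K\subset G$ and an irreducible representation $\kappa$ of $K$. Let $b$ be
a nondegenerate invariant Hermitian form on an $H_n$-module $X$. Denote by $X_\pm\in R(W)$ the positive
and negative parts of $(X|_W,b)$, and by $N(X,b)$ the negative index of $\cF(b)$ on
$\Hom_K(\kappa,\cF(X))$. For an irreducible tempered $T$, let $b_T$ be a positive form on $T$. By (H3),
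there are unique linear forms $N_\pm$ on $R(W)_\Q$ such that $N_\pm(T|_W)=N(T,\pm b_T)$ for all $T$.
The next lemma is the argument of \cite{Vo,BM1}.

\begin{lemma}\label{vogan}
$N(X,b)=N_+(X_+)+N_-(X_-)$.
\end{lemma}

\begin{proof}
Let $\Delta(X,b)$ be the difference of the two sides. It is additive on orthogonal sums. If
$Y\subset X$ is irreducible and isotropic, and $b_Y$ is a nondegenerate form on $Y$, then
\[
\Delta(X,b)=\Delta(Y^\perp/Y,b)+\Delta(Y,b_Y)+\Delta(Y,-b_Y).
\]
So $\Delta$ vanishes on $X$ if it vanishes on the constituents of $X$ with both signs. It vanishes on
tempered modules by definition.

Let $X$ be the Langlands quotient of $S(\zeta)$, with tempered datum $T$. We use descending induction
on $|\lambda_T|$. The modules $S(r\zeta)$ are generically irreducible, and hence generically Hermitian.
Solving the linear equations for an invariant form, we get a polynomial family of Hermitian forms
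$b_r$ that is nowhere zero. The function $\Delta(S(r\zeta),b_r)$ is locally constant where $b_r$ is
nondegenerate. Its one-sided limits at any point are given by the Jantzen layers, by Proposition
\ref{herm}(3). For $r>0$, the layer $X^0$ is the Langlands quotient, and the other layers contribute
zero by induction. So the value of $\Delta$ on the Langlands quotient does not depend on $r>0$. At
$r=0$ all layers are tempered, so this value is zero. The same applies to $-b_r$.
\end{proof}

\subsection{The signs of tempered modules}
Let $X$ be irreducible with a positive form $b$. If $\cF(b)$ is definite, we call its sign the
\emph{sign} of $X$. The sign exists whenever $\cF(X)$ is unitarizable. Proposition \ref{herm} gives two
rules.
\begin{enumerate}
\item[(S1)] The modules $[0]$ and $\one$ have sign $+1$. Signs multiply under tensor products, and pass
to the summands of a unitarily induced module.
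\item[(S2)] Consider a family as in Proposition \ref{herm}(3), with $b_r$ nondegenerate for
$0\le r<r_0$. If $b_0$ is positive and $\cF(b_0)$ is definite of sign $e$, then all constituents at
$r_0$ are unitary and have sign $e$.
\end{enumerate}

\begin{lemma}\label{signs}
All $\delta_k(0)$, and all irreducible tempered $H_n$-modules with $n\le3$, have sign $+1$.
\end{lemma}

\begin{proof}
Since $\delta(\rho,k)$ is square-integrable, $\delta_k(0)$ has a sign $e_k$, and $e_0=e_1=1$. The module
$\delta_k(r)\times\delta_k(-r)$ is irreducible and Hermitian for $0\le r<\frac12$. At $r=\frac12$ it
has the constituent $\delta_{k+1}(0)\times\delta_{k-1}(0)$ \cite{Ze}. So $e_{k+1}e_{k-1}=e_k^2$, and all
$e_k$ equal $1$.

The module $\St_1$ is a constituent of $[\alpha]\rtimes\one$, and so is $\iota\St_1$ if $\alpha=0$. This
settles $n=1$. For $n=2$, (S1) covers the modules of \eqref{temp2} that are summands of unitarily induced
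ones. By Lemma \ref{basic}(1), (S2) covers $(\es;2)$ for $\alpha>1$, a constituent of
$[\alpha-1]\rtimes\St_1$. For $\alpha=0$ it covers $\St_2$ and $(11;\es)$, constituents of
$[1]\rtimes\St_1$ and $[1]\rtimes\iota\St_1$.

There remains $\St_2$ for $\alpha>0$. It has a sign, because $\cF(\St_2)$ is square-integrable. Consider
the family $\delta_{2\alpha+2}(r)\rtimes\St_1$ with the form \eqref{sfs}. The swaps involve
$\g_{\alpha+3/2}(r\pm\alpha)$, and the flip involves $\g_{i-1/2}(r)$ with integers $i\ge0$. So the form
is nondegenerate for $0\le r<\frac12$, and at $r=0$ it is the induced one. By (S2), the constituents of
$\delta_{2\alpha+2}(\frac12)\rtimes\St_1$ have sign $+1$. This module has the same central character as
$\delta_{2\alpha+1}(0)\rtimes\St_2$, and both contain $\sgn$. So they share a constituent, and (S1) shows
that $\St_2$ has sign $+1$.

Let $n=3$, and fix $K$ and $\kappa$. The tempered modules of all proper Levi subalgebras have sign $+1$.
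By (S1) and (H3), $N_+$ vanishes on every representation induced from a proper $W_L$. Solomon's identity
$\sgn=\sum_J(-1)^{|J|}\Ind_{W_J}^W1$, where $J$ runs over the sets of simple roots, shows that $1+\sgn$ is
a combination of such representations, because $3$ is odd. Hence so is
$T|_W+T^t|_W=(1+\sgn)\otimes T|_W$. If $T$ is irreducible and tempered, then both $T$ and $T^t$ are
unitary. For their positive forms, Lemma \ref{vogan} gives
\[
N(T)+N(T^t)=N_+(T|_W+T^t|_W)=0.
\]
Both terms are nonnegative, so $N(T)=0$ for all $K$ and $\kappa$.
\end{proof}

\subsection{Preservation of unitarizability}
We use the theorem of Dat \cite{Da} (see \cite{BL} for an integral version) that the Grothendieck group
of finitely generated projective smooth representations of a reductive $p$-adic group is rationally
generated by representations compactly induced from compact open subgroups.

\begin{theorem}\label{Tthm}
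An irreducible $H_3$-module $X$ is unitary if and only if $\cF(X)$ is unitarizable.
\end{theorem}

\begin{proof}
By Lemma \ref{signs}, for all $K$ and $\kappa$ we have $N_+=0$ and
$N_-(T|_W)=\dim\Hom_K(\kappa,\cF(T))$. Let $b$ be a nondegenerate invariant Hermitian form on $X$. Write
$X_-=\sum q_T\,T|_W$, with $T$ tempered and $q_T\in\Q$. Lemma \ref{vogan} becomes
\begin{equation}\label{neg}
N(X,b)=\sum q_T\dim\Hom_K(\kappa,\cF(T)).
\end{equation}
If $b$ is positive, all $q_T$ vanish, and so $\cF(b)$ is positive.

Conversely, if $\cF(X)$ is unitarizable, we may choose $b$ so that $\cF(b)$ is positive. Then
\eqref{neg} vanishes for all $K$ and $\kappa$. By Dat's theorem,
$\sum q_T\dim\Hom_G(\Pi,\cF(T))=0$ for every finitely generated projective $\Pi$. Take
$\Pi=\Ind_P^G\operatorname{ind}_{M^1}^M(\tau|_{M^1})$, where $M^1$ is generated by the compact subgroups
of $M$. By second adjointness and Proposition \ref{equiv}, $\dim\Hom_G(\Pi,\cF(T))=c\dim T$ for a constant
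$c>0$. Hence $\dim X_-=\sum q_T\dim T=0$, and $b$ is positive.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{equiv} and Theorems \ref{Hthm} and \ref{Tthm}, the irreducible unitarizable
subquotients of the $I(x)$, $x\in\R^3$, are the $\cF(X)$ with $X\in\cL$. It remains to match the
notation. The set $\cR$ gives (1)--(3). We have already identified $\cF(\delta_k(x))$, and
$\cF(\St_{k+1})$ for $\alpha>0$. For $\alpha=0$, the modules $\St_{k+1}$ and $\iota\St_{k+1}$ are
quotients of $\delta_{k+1}(-\frac k2)\rtimes\one$, and hence submodules of its Hermitian dual
$\delta_{k+1}(\frac k2)\rtimes\one$. So they give $\delta([0,k]_\pm;\sigma)$. For $\alpha=\frac12$, the
summand $(11;\es)$ of $\delta_2(0)\rtimes\one$ does not occur in $[\frac12]\rtimes\St_1$, which does not
contain this $W$-type. So it gives $\delta([-\frac12,\frac12]_-;\sigma)$.

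All these representations come from one-dimensional modules $\chi$. Aubert duality negates the exponents
of the Jacquet module along $P$. By Proposition \ref{equiv}, $\cF(\chi)^t$ therefore comes from a
one-dimensional module of the opposite weight. This module is $\chi^t$, up to $\iota$ when $\alpha=0$.
Since $\cF$ commutes with induction, (i), (ii) and (iii), together with (iv), give (4), (5) and (7), and
$X_0$ gives (6).

Finally, in the interior of the intervals, the modules in (ii) and (iii) are standard modules with a
nondegenerate form. So they are irreducible, and so are their duals. For $\alpha\ne1$, the module
$[0]\rtimes\St_2$ is irreducible by Lemma \ref{basic}.
\end{proof}

\begin{thebibliography}{HJLLZ}

\bibitem[AM]{AM} H. Atobe and A. M\'inguez, \emph{Unitary dual of $p$-adic split
$\mathrm{SO}_{2n+1}$ and $\mathrm{Sp}_{2n}$: the good parity case (and slightly beyond)},
arXiv:2505.09991.

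\bibitem[Ba]{Ba} D. Barbasch, \emph{The unitary spherical spectrum for split classical groups},
J. Inst. Math. Jussieu 9 (2010).

\bibitem[BC]{BC} D. Barbasch and D. Ciubotaru, \emph{Unitary equivalences for reductive $p$-adic
groups}, Amer. J. Math. 135 (2013).

\bibitem[BM1]{BM1} D. Barbasch and A. Moy, \emph{A unitarity criterion for $p$-adic groups},
Invent. Math. 98 (1989).

\bibitem[BM2]{BM2} D. Barbasch and A. Moy, \emph{Reduction to real infinitesimal character in affine
Hecke algebras}, J. Amer. Math. Soc. 6 (1993).

\bibitem[BM3]{BM3} D. Barbasch and A. Moy, \emph{Unitary spherical spectrum for $p$-adic classical
groups}, Acta Appl. Math. 44 (1996).

\bibitem[BL]{BL} A. Bartels and W. L\"uck, \emph{Algebraic $K$-theory of reductive $p$-adic groups},
arXiv:2306.03452.

\bibitem[B\'O\O]{BOO} T. Branson, G. \'Olafsson and B. \O rsted, \emph{Spectrum generating operators
and intertwining operators for representations induced from a maximal parabolic subgroup},
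J. Funct. Anal. 135 (1996).

\bibitem[Ci1]{Ci1} D. Ciubotaru, \emph{On unitary unipotent representations of $p$-adic groups and
affine Hecke algebras with unequal parameters}, Represent. Theory 12 (2008).

\bibitem[Ci2]{Ci2} D. Ciubotaru, \emph{Types and unitary representations of reductive $p$-adic
groups}, Invent. Math. 213 (2018).

\bibitem[Da]{Da} J.-F. Dat, \emph{On the $K_0$ of a $p$-adic group}, Invent. Math. 140 (2000).

\bibitem[Ev]{Ev} S. Evens, \emph{The Langlands classification for graded Hecke algebras},
Proc. Amer. Math. Soc. 124 (1996).

\bibitem[Ha]{Ha} M. Hanzer, \emph{The unitarizability of the Aubert dual of strongly positive square
integrable representations}, Israel J. Math. 169 (2009).

\bibitem[HJLLZ]{HJLLZ} A. Hazeltine, D. Jiang, B. Liu, C.-H. Lo and Q. Zhang, \emph{On Arthur
representations and the unitary dual}, arXiv:2410.11806.

\bibitem[HO]{HO} G. Heckman and E. Opdam, \emph{Yang's system of particles and Hecke algebras},
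Ann. of Math. 145 (1997).

\bibitem[He]{He} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec
param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. 17 (2011).

\bibitem[Ka]{Ka} S.-I. Kato, \emph{Irreducibility of principal series representations for Hecke
algebras of affine type}, J. Fac. Sci. Univ. Tokyo 28 (1981).

\bibitem[KR]{KR} C. Kriloff and A. Ram, \emph{Representations of graded Hecke algebras},
Represent. Theory 6 (2002).

\bibitem[LMT]{LMT} E. Lapid, G. Mui\'c and M. Tadi\'c, \emph{On the generic unitary dual of quasisplit
classical groups}, Int. Math. Res. Not. (2004).

\bibitem[LLW]{LLW} B. Liu, C.-H. Lo and B. Wen, \emph{On corank 4 unitary representations of classical
groups}, arXiv:2603.22255.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. 2 (1989).

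\bibitem[MT]{MT} G. Mui\'c and M. Tadi\'c, \emph{Unramified unitary duals for split classical $p$-adic
groups; the topology and isolated representations}, Clay Math. Proc. 13 (2011).

\bibitem[OS]{OS} E. Opdam and M. Solleveld, \emph{Hermitian duals and generic representations for affine
Hecke algebras}, arXiv:2309.04829.

\bibitem[Re]{Re} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques},
Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

\bibitem[Si]{Si} A. Silberger, \emph{Special representations of reductive $p$-adic groups are not
integrable}, Ann. of Math. 111 (1980).

\bibitem[So1]{So1} M. Solleveld, \emph{Homology of graded Hecke algebras}, J. Algebra 323 (2010).

\bibitem[So2]{So2} M. Solleveld, \emph{Parabolically induced representations of graded Hecke algebras},
Algebr. Represent. Theory 15 (2012).

\bibitem[So3]{So3} M. Solleveld, \emph{Endomorphism algebras and Hecke algebras for reductive $p$-adic
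groups}, J. Algebra 606 (2022).

\bibitem[T1]{T1} M. Tadi\'c, \emph{Classification of unitary representations in irreducible
representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem[T2]{T2} M. Tadi\'c, \emph{Unitarizability in corank three for classical $p$-adic groups},
with an appendix by C. M\oe glin, Mem. Amer. Math. Soc. 286 (2023).

\bibitem[Vo]{Vo} D. Vogan, \emph{Unitarizability of certain series of representations},
Ann. of Math. 120 (1984).

\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques
(d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\bibitem[Ze]{Ze} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II},
Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
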